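\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OP}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\df}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[A short proof of the invisibility of the integers]
{A short proof of the invisibility of the integers for the discrete Gaussian chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

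\begin{document}

\begin{abstract}
The discrete Gaussian chain is a random function $\Psi:\Z\to\Z$ with energy
$\sum_{i\neq j}J(|i-j|)(\Psi_i-\Psi_j)^2$, where $J(r)\asymp r^{-\alpha}$.
Garban proved that for $\alpha\in[2,3)$, for particular couplings $J$ and at high temperature, it has the same scaling limit as the real-valued chain: a fractional Brownian motion of Hurst index $\frac{\alpha-2}2$, at the same temperature. We give a short and self-contained proof. It applies to all positive couplings $J(r)\sim cr^{-\alpha}$ and, when $\alpha\in(2,3)$, to all temperatures.

There are three ingredients:
\begin{enumerate}
\item Poisson summation, which reduces the theorem to one variance estimate;
\item an exact second moment computation for integer shifts, which gives this estimate when $\alpha>2$;
\item an induction on the length of the dual chain, which gives it when $\alpha=2$.
\end{enumerate}
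\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}

The \textbf{discrete Gaussian chain} is an integer-valued interface over $\Z$ in which heights at distance $r$ interact quadratically, with strength $J(r)\asymp r^{-\alpha}$. As for the long-range Ising chain, the critical exponent is $\alpha=2$. The following is known for $\alpha<3$.

\begin{itemize}
\item For $\alpha\in(1,2)$, the chain is localised at every temperature \cite{Gar23}.
\item For $\alpha=2$, there is a roughening transition. Kjaer and Hilhorst \cite{KH82} found logarithmic fluctuations by a duality argument. Fr\"ohlich and Zegarlinski \cite{FZ91} proved localisation at low temperature, using the multiscale contours of \cite{FS82}.
\item For $\alpha\in(2,3)$, the chain is delocalised at every temperature \cite{CELR24}. Coquille, Dario and Le Ny \cite{CDL24} showed by graph surgery that the variance in a box of size $n$ has order $n^{\alpha-2}$.
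\end{itemize}

Garban \cite{Gar23} identified the scaling limit for $\alpha\in[2,3)$ at high temperature. It coincides with the limit of the real-valued chain, multiplicative constant included. He named this the \emph{invisibility of the integers}; at $\alpha=2$ it had been predicted in \cite{SH83}. A related result in a random external field appears in \cite{CDFL26}.

The proof in \cite{Gar23}, which is the only one we know of, realises the chain as the trace of a two-dimensional field with inhomogeneous conductances. It then adapts the Coulomb gas expansion of Fr\"ohlich and Spencer \cite{FS81}, in its Dirichlet form \cite{Wir19}, and concludes with gradient estimates for the Green functions of Bessel-type walks. The proof below stays in dimension one and uses neither an expansion nor random walks.

\subsection{Main results.}

Throughout the paper,
\[
\alpha\in[2,3),\qquad H=\frac{\alpha-2}2,\qquad cr^{-\alpha}\le J(r)\le Cr^{-\alpha}\quad\text{for all }r\ge1 .
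\]
The letters $c,C$ denote positive constants which depend only on $J$ and on any indicated subscripts. Let $\Lambda_n=\{-n,\dots,n\}$, and extend functions on $\Lambda_n$ by zero to $\Z$. For $\beta>0$, define a positive definite matrix $A$ on $\R^{\Lambda_n}$ by
\begin{equation}\label{e.A}
\ip{\psi,A\psi}=\beta\sum_{i\ne j\in\Z}J(|i-j|)(\psi_i-\psi_j)^2 .
\end{equation}
The discrete Gaussian chain $\Psi_n$ takes the value $\psi\in\Z^{\Lambda_n}$ with probability proportional to $e^{-\frac12\ip{\psi,A\psi}}$. The Gaussian chain $\varphi_n$ has density proportional to the same weight on $\R^{\Lambda_n}$. For $f\in C([-1,1])$ we set
\[
f_n(x)=n^{-1-H}f(x/n),\qquad x\in\Lambda_n .
\]
Thus $\ip{\Psi_n,f_n}$ is the rescaled field $n^{-H}\Psi_n(n\,\cdot)$ tested against $f$. Let $B^H$ be the fractional Brownian motion on $(-1,1)$ with Dirichlet boundary conditions (Definition \ref{d.fbm}).

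\begin{theorem}\label{th.main}
There is $\beta^*=\beta^*(J)\in(0,\infty]$, with $\beta^*=\infty$ if $\alpha\in(2,3)$, such that the following holds for all $0<\beta<\beta^*$.
\begin{enumerate}
\item[(i)] Assume that $J(r)\sim c_Jr^{-\alpha}$ as $r\to\infty$. Then, jointly for any finite number of test functions $f\in C([-1,1])$,
\[
\ip{\Psi_n,f_n}\ \overset{(d)}{\longrightarrow}\ \frac1{\sqrt{c_J\beta}}\,\ip{B^H,f}\qquad\text{as }n\to\infty .
\]
The Gaussian chain $\varphi_n$ has the same limit.
\item[(ii)] With constants depending on $J$ and $\beta$ but not on $n\ge2$,
\[
\Var[\Psi_n(0)]\asymp
\begin{cases}\log n&\text{if }\alpha=2,\\ n^{\alpha-2}&\text{if }\alpha\in(2,3).\end{cases}
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{Gar23} (Theorem 1.1 there, made precise in Theorem 6.6). In that paper $\beta$ is small, and (i) concerns couplings given by hitting distributions of planar walks. Those couplings are positive and asymptotic to $cr^{-\alpha}$, and no other property of them matters here.

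For $\alpha\in(2,3)$, part (i) at all temperatures answers \cite[Open Problem 3]{Gar23}; to our knowledge it is new. Part (ii) at all temperatures is due to \cite{CDL24}. For $\alpha=2$, a restriction on $\beta$ is necessary by \cite{FZ91}.

\subsection{Idea of proof.}

\begin{enumerate}
\item By Poisson summation, a linear statistic of $\Psi_n$ is nearly Gaussian as soon as its variance is nearly the Gaussian one. The missing variance is the square of a seminorm. It is therefore enough to bound it on tent functions (Section \ref{s.tents}). This duality goes back to \cite{CW76,KH82}; see \cite{EL23} for a general covariance identity.

\item The law of $\Psi_n$ cannot be shifted infinitesimally, but it can be shifted by an integer-valued function. The densities of such shifts have explicit covariances, and Cauchy--Schwarz turns them into a lower bound on variances. This is the method of Hammersley, Chapman--Robbins and Barankin in statistics \cite{Ham50,CR51,Bar49}, and the computation is the one familiar from the $L^2$ phase of multiplicative chaos \cite{Kah85}. Compared with the Gaussian case, one only has to replace $\ip{\eta,A\eta'}$ by $\sinh\ip{\eta,A\eta'}$. A tent is a sum of indicators of intervals, and for $\alpha>2$ most pairs of them interact so weakly that this changes nothing to leading order. The same bound gives the lower bounds in (ii), also for $\alpha=2$ (Section \ref{s.above}).

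\item For $\alpha=2$, the dual model is dominated by an inverse-square chain at low temperature, and we show that block averages of this chain concentrate (Section \ref{s.critical}). The main step is a form of the localisation theorem of \cite{FZ91}, which we prove directly. Following the heuristics of Thouless \cite{Tho69}, we compare the energy of a wall with the logarithm of its distance to the boundary. The two sides of the wall are handled by induction on the length, so no contours are needed. For Ising chains, see \cite{DGT20} for a short proof of long-range order by renormalisation, and \cite{Bha26} for a recent use of interface energies.
\end{enumerate}

\section{Preliminaries}

\subsection{Integer Gaussians and a correlation inequality.}

In this subsection $A$ is any positive definite $k\times k$ matrix, and $\|\sigma\|_A^2=\ip{\sigma,A\sigma}$. The \textbf{integer Gaussian} $\P_A$ gives $\psi\in\Z^k$ a mass proportional to $e^{-\frac12\|\psi\|_A^2}$. Its dual is $\P_{A^*}$, where $A^*=4\pi^2A^{-1}$. We write $\Psi$ and $q$ for samples of these two laws, and define the \textbf{defect} of $\sigma\in\R^k$ by
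\[
\df(\sigma)=2\pi\,\E_{A^*}\big[\ip{q,\sigma}^2\big]^{1/2}.
\]
It is a seminorm on $\R^k$.

\begin{lemma}\label{l.poisson}
For all $\sigma\in\R^k$,
\begin{gather}
\E_A\big[\ip{\Psi,A\sigma}^2\big]=\|\sigma\|_A^2-\df(\sigma)^2,\label{e.defect}\\
1-\tfrac12\df(\sigma)^2\ \le\ e^{-\frac12\|\sigma\|_A^2}\,\E_A\big[e^{\ip{\Psi,A\sigma}}\big]\ \le\ 1.\label{e.laplace}
\end{gather}
In particular $\df(\sigma)\le\|\sigma\|_A$.
\end{lemma}

\begin{proof}
Completing the square and applying the Poisson summation formula gives
\[
e^{-\frac12\|\sigma\|_A^2}\,\E_A\big[e^{\ip{\Psi,A\sigma}}\big]
=\frac{\sum_{\psi\in\Z^k} e^{-\frac12\|\psi-\sigma\|_A^2}}{\sum_{\psi\in\Z^k} e^{-\frac12\|\psi\|_A^2}}
=\E_{A^*}\big[\cos(2\pi\ip{q,\sigma})\big].
\]
The terms of order two in $\sigma$ give \eqref{e.defect}, and $1-t^2/2\le\cos t\le1$ gives \eqref{e.laplace}.
\end{proof}

The upper bound in \eqref{e.laplace} is the classical Gaussian domination \cite{FP78}. The next lemma is needed only for $\alpha=2$. It is the dual form of \cite[Proposition 4.2]{RSD17}, and we recall its proof, which uses duplicated variables as in \cite{Gin70}.

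\begin{lemma}[Regev and Stephens-Davidowitz]\label{l.mono}
If $0<A\le B$ as quadratic forms, then for all $v\in\R^k$,
\[
\E_A[\cos\ip{\Psi,v}]\le\E_B[\cos\ip{\Psi,v}]\qquad\text{and}\qquad
\E_B[\ip{\Psi,v}^2]\le\E_A[\ip{\Psi,v}^2].
\]
\end{lemma}

\begin{proof}
The second inequality follows from the first by expanding at $v=0$. For the first, write $B-A$ as a sum of matrices $uu^T$ and differentiate along $A+t(B-A)$. It then suffices to show that $\cos\ip{\Psi,v}$ and $\ip{\Psi,u}^2$ have nonpositive covariance under any integer Gaussian. With $\Psi'$ an independent copy of $\Psi$, this covariance equals
\[
-\E\big[G(\Psi+\Psi')\,G(\Psi-\Psi')\big],\qquad G(\xi)=\ip{\xi,u}\sin\big(\tfrac12\ip{\xi,v}\big).
\]
The pair $(\Psi+\Psi',\Psi-\Psi')$ ranges over all pairs of vectors that agree modulo $2$, and its weight factorises by the parallelogram identity. Given their common class modulo $2$, the two vectors are therefore independent with the same law. Hence the expectation above is an average of squares.
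\end{proof}

\subsection{The discrete fractional Laplacian.}

From now on $A$ is the matrix \eqref{e.A}. Splitting the sum at $r=\pi/|\theta|$ shows that
\begin{equation}\label{e.symbol}
\sum_{r\ge1}r^{-\alpha}\sin^2(r\theta/2)\asymp|\theta|^{\alpha-1},\qquad 0<|\theta|\le\pi .
\end{equation}
For $\psi\in\R^{\Lambda_n}$, with Fourier transform $\hat\psi(\theta)=\sum_x\psi_xe^{ix\theta}$, we have
\begin{align}
\|\psi\|_A^2&\asymp\beta\int_{-\pi}^{\pi}|\theta|^{\alpha-1}|\hat\psi(\theta)|^2\,d\theta,\label{e.fourier}\\
\|\psi\|_A^2&\ge c\beta\, n^{1-\alpha}\sum_x\psi_x^2,\label{e.poincare}\\
\|\psi\|_A^2&\le C\beta\, n^{4-\alpha}\max_{x\in\Z}|\psi_{x+1}-\psi_x|^2.\label{e.lip}
\end{align}
The first estimate is Parseval's identity together with \eqref{e.symbol}. For the second, keep only the pairs with one point outside $\Lambda_n$. For the third, bound $|\psi_i-\psi_j|$ by $\min(|i-j|,2n+2)$ times the largest increment, and sum over the pairs that meet $\Lambda_n$.

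\subsection{Fractional Brownian motion and the Gaussian chain.}

For $u\in L^2(\R)$, let
\[
\calE(u)=\iint_{\R^2}\frac{(u(t)-u(t'))^2}{|t-t'|^\alpha}\,dt\,dt'.
\]

\begin{definition}\label{d.fbm}
The Dirichlet fractional Brownian motion $B^H$ on $(-1,1)$ is the centred Gaussian field, linear in $f$, with
\[
\Var\ip{B^H,f}=\sup\Big\{2\int fs-\calE(s)\ :\ s\in C_c^\infty(-1,1)\Big\}.
\]
\end{definition}

The right-hand side is the squared norm dual to $\calE^{1/2}$. So $B^H$ is the field with formal density $e^{-\calE/2}$ which vanishes outside $(-1,1)$, as in \cite[Section 4]{LSSW16} and \cite[Section 2.3]{Gar23}.

The convergence of the Gaussian chain is known \cite[Proposition 12.2]{LSSW16}. We include the standard variational argument, since it also provides an approximation that we need.

\begin{lemma}\label{l.gauss}
Assume that $J(r)\sim c_Jr^{-\alpha}$. Let $f\in C([-1,1])$ and $\sigma_n=A^{-1}f_n$. Then
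\[
\|\sigma_n\|_A^2\longrightarrow V:=(c_J\beta)^{-1}\Var\ip{B^H,f}<\infty .
\]
Moreover, for each $\eps>0$ there is $s\in C_c^\infty(-1,1)$ such that $s_n(x):=n^Hs(x/n)$ satisfies $\limsup_n\|\sigma_n-s_n\|_A\le\eps$.
\end{lemma}

\begin{proof}
Let $b=c_J\beta$ and $\Phi(u)=2\int fu-b\,\calE(u)$, so that $V$ is the supremum of $\Phi$ over $C_c^\infty(-1,1)$. For such an $s$, convergence of Riemann sums gives $\ip{f_n,s_n}\to\int fs$ and $\|s_n\|_A^2\to b\,\calE(s)$. Since
\[
0\le\|\sigma_n-s_n\|_A^2=\|\sigma_n\|_A^2-2\ip{f_n,s_n}+\|s_n\|_A^2=\|\sigma_n\|_A^2-\Phi(s)+o(1),
\]
all the claims follow once we show that $\|\sigma_n\|_A$ is bounded and $\limsup\|\sigma_n\|_A^2\le V$.

Let $u_n(t)=n^{-H}\sigma_n(\lfloor nt\rfloor)$. By \eqref{e.poincare},
\[
c\beta\|u_n\|_{L^2}^2\le\|\sigma_n\|_A^2=\ip{f_n,\sigma_n}\le C_f\|u_n\|_{L^2},
\]
so $\|u_n\|_{L^2}$ and $\|\sigma_n\|_A$ are bounded. Take a subsequence which realises the $\limsup$ and along which $u_n$ converges weakly in $L^2$. The limit $u$ vanishes outside $[-1,1]$, and $\ip{f_n,\sigma_n}\to\int fu$. With $J(0):=0$,
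\[
\|\sigma_n\|_A^2=\iint\beta n^\alpha J\big(|\lfloor nt\rfloor-\lfloor nt'\rfloor|\big)\,(u_n(t)-u_n(t'))^2\,dt\,dt'.
\]
For fixed $\rho>0$, this kernel is $(b+o(1))|t-t'|^{-\alpha}$ uniformly on $\{|t-t'|>\rho\}$. The part of $\calE$ coming from this region is a bounded nonnegative quadratic form on $L^2$, hence weakly lower semicontinuous. Letting $\rho\to0$ gives $b\,\calE(u)\le\lim\|\sigma_n\|_A^2$. Therefore
\[
\lim\|\sigma_n\|_A^2=\lim\big(2\ip{f_n,\sigma_n}-\|\sigma_n\|_A^2\big)\le\Phi(u).
\]
Finally, $\Phi(u)\le V$. Indeed, replacing $u$ by $u(\cdot/\tau)$ with $\tau<1$ moves its support inside $(-1,1)$ and multiplies $\calE$ by $\tau^{2-\alpha}$, which tends to $1$ as $\tau\to1$. Mollifying afterwards does not increase $\calE$, by convexity and translation invariance.
\end{proof}

\section{Reduction of the invariance principle to tent functions}\label{s.tents}

The \textbf{tent} of centre $p\in\Z$ and height $\ell\ge1$ is $T_{p,\ell}(x)=\max(\ell-|x-p|,0)$. By \eqref{e.lip} and translation invariance, $\df(T_{p,\ell})\le\|T_{p,\ell}\|_A\le C_\beta\ell^{1-H}$. All we need is to improve this to a little $o$.

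\begin{proposition}\label{pr.tent}
Let $\alpha\in(2,3)$ and $\beta>0$, or let $\alpha=2$ and $\beta$ be small enough. As $\ell\to\infty$ along powers of two,
\[
\df(T_{p,\ell})=o(\ell^{1-H}),
\]
uniformly in $n$ and $p$ such that $p\pm\ell\in\Lambda_n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th.main} (i), given Proposition \ref{pr.tent}]
Fix $f$ and $\eps$, and take $\sigma_n$ and $s$ from Lemma \ref{l.gauss}. Let $\kappa>0$ be smaller than the distance from the support of $s$ to $\{-1,1\}$, and let $\ell$ be the power of two in $(\kappa n/2,\kappa n]$. The piecewise linear interpolation of $s_n$ on $\ell\Z$ is
\[
\bar s_n=\sum_{p\in\ell\Z}\frac{s_n(p)}\ell\,T_{p,\ell}.
\]
This sum has at most $C/\kappa$ nonzero terms. Each has $p\pm\ell\in\Lambda_n$ and a coefficient of size at most $C_{s,\kappa}\ell^{H-1}$. Hence $\df(\bar s_n)\to0$ by Proposition \ref{pr.tent}.

The increments of $s_n-\bar s_n$ are at most $\|s''\|_\infty\kappa n^{H-1}$ in absolute value, so $\|s_n-\bar s_n\|_A\le C_{\beta,s}\kappa$ by \eqref{e.lip}. Since $\df$ is a seminorm bounded by $\|\cdot\|_A$,
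\[
\limsup_{n\to\infty}\df(\sigma_n)\le\eps+C_{\beta,s}\kappa .
\]
Letting $\kappa\to0$ and then $\eps\to0$ shows that $\df(\sigma_n)\to0$. Now \eqref{e.laplace} and Lemma \ref{l.gauss} give
\[
\lim_{n\to\infty}\E\big[e^{\ip{\Psi_n,f_n}}\big]=\lim_{n\to\infty}e^{\frac12\|\sigma_n\|_A^2}=e^{V/2},
\]
and $e^{\frac12\|\sigma_n\|_A^2}$ is exactly $\E[e^{\ip{\varphi_n,f_n}}]$. Applied to all linear combinations of the test functions, this is the convergence of the joint Laplace transforms. It implies convergence in law.
\end{proof}

\section{The case $\alpha\in(2,3)$ and the variance estimates}\label{s.above}

\subsection{Integer shifts.}

The following lemma holds for every integer Gaussian.

\begin{lemma}\label{l.sinh}
Let $(\eta_a)$ be finitely many integer vectors and $(w_a)$ real numbers. Set
\[
\sigma=\sum_aw_a\eta_a,\qquad S=\sum_{a,a'}w_aw_{a'}\sinh\ip{\eta_a,A\eta_{a'}}.
\]
Then $\df(\sigma)^2\le S-\|\sigma\|_A^2$, and $\ip{\sigma,v}^2\le S\,\E_A[\ip{\Psi,v}^2]$ for every vector $v$.
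\end{lemma}

\begin{proof}
For an integer vector $\eta$, let $M_\eta=e^{\ip{\Psi,A\eta}-\frac12\|\eta\|_A^2}$. Shifting the summation variable by $\eta$ shows that $\E_A[F(\Psi)M_\eta]=\E_A[F(\Psi+\eta)]$. In particular,
\[
\E_A[M_\eta]=1,\qquad\E_A[\ip{\Psi,v}M_\eta]=\ip{\eta,v},\qquad\E_A[M_\eta M_{\eta'}]=e^{\ip{\eta,A\eta'}}.
\]
The random variable $X=\frac12\sum_aw_a(M_{\eta_a}-M_{-\eta_a})$ therefore satisfies
\[
\E_A[X^2]=S,\qquad\E_A[\ip{\Psi,v}X]=\ip{\sigma,v}.
\]
The second claim is now the Cauchy--Schwarz inequality. The first follows from \eqref{e.defect}:
\[
0\le\E_A\big[(X-\ip{\Psi,A\sigma})^2\big]=S-2\|\sigma\|_A^2+\big(\|\sigma\|_A^2-\df(\sigma)^2\big).\qedhere
\]
\end{proof}

We apply the lemma to the indicators $\eta_a$ of concentric intervals $\{p-a,\dots,p+a\}\subset\Lambda_n$. Write $g_{aa'}=\ip{\eta_a,A\eta_{a'}}$. For $a\le a'$, only pairs with one point in the smaller interval and the other outside the larger one contribute. Hence
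\begin{equation}\label{e.g}
0\le g_{aa'}=4\beta\sum_{|i|\le a}\ \sum_{j>a'}J(j-i)\le C_0\beta\sum_{d=a'-a+1}^{a'+a+1}d^{1-\alpha},
\end{equation}
where $C_0$ depends only on $J$. In particular,
\begin{equation}\label{e.g2}
g_{aa'}\le C\beta\,(1+|a-a'|)^{2-\alpha}\le C\beta\qquad\text{if }\alpha>2 .
\end{equation}

\subsection{Proof of Proposition \ref{pr.tent} when $\alpha\in(2,3)$.}

We have $T_{p,\ell}=\eta_0+\dots+\eta_{\ell-1}$, and $\sinh g-g\le C_\beta g^3$ for $0\le g\le C\beta$. By Lemma \ref{l.sinh} and \eqref{e.g2},
\[
\df(T_{p,\ell})^2\le\sum_{0\le a,a'<\ell}(\sinh g_{aa'}-g_{aa'})\le C_\beta\,\ell\sum_{d=1}^\ell d^{3(2-\alpha)}=o(\ell^{4-\alpha}).
\]
The last step holds because $d^{3(2-\alpha)}=o(d^{2-\alpha})$, while $\sum_{d\le\ell}d^{2-\alpha}\asymp\ell^{3-\alpha}$ diverges. Since $4-\alpha=2(1-H)$, this is the claim.\qed

\subsection{Proof of Theorem \ref{th.main} (ii).}

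\emph{Upper bounds.} By \eqref{e.defect}, $\Var[\Psi_n(0)]\le A^{-1}(0,0)=\sup_{\psi\ne0}\psi_0^2/\|\psi\|_A^2$. Write $\psi_0=\frac1{2\pi}\int\hat\psi$, and apply Cauchy--Schwarz together with \eqref{e.fourier} and \eqref{e.poincare}. This gives
\[
\Var[\Psi_n(0)]\le\frac C\beta\int_{-\pi}^\pi\frac{d\theta}{|\theta|^{\alpha-1}+n^{1-\alpha}} .
\]
The integral has order $\log n$ if $\alpha=2$, and $n^{\alpha-2}$ if $\alpha>2$.

\emph{Lower bounds.} Use Lemma \ref{l.sinh} with $v=1_{\{0\}}$, $p=0$ and $0\le a\le n$. It gives
\[
\Var[\Psi_n(0)]\ge\frac{W^2}S,\qquad W=\sum_{a=0}^nw_a .
\]
If $\alpha>2$, take $w_a=1$. Then $S\le C_\beta n^{4-\alpha}$ by \eqref{e.g2}, so the variance is at least $c_\beta n^{\alpha-2}$.

If $\alpha=2$, take $w_a=1/(a+1)$ and $\beta\le1/(4C_0)$. For $a\le a'$, let $\rho=\frac{a'+a+2}{a'-a+1}$. Since $1/d\le2\log(1+1/d)$, \eqref{e.g} gives $g_{aa'}\le\frac12\log\rho$. Thus
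\[
\sinh g_{aa'}\le\sqrt\rho-1\le\frac{\rho-1}{\sqrt\rho}\le\frac{2(a+1)}{\sqrt{(a'+1)(a'-a+1)}} .
\]
It follows that $\sum_{a\le a'}w_a\sinh g_{aa'}\le4$ for every $a'$, and so $S\le8W$. The variance is at least $W/8\ge\frac18\log n$.\qed

\section{The case $\alpha=2$}\label{s.critical}

It remains to prove Proposition \ref{pr.tent} when $\alpha=2$.

\subsection{The dual chain.}

We identify a vector $q=(q_1,\dots,q_{N-1})$ with the heights $h=(h_1,\dots,h_N)$ given by $h_1=0$ and $h_{x+1}-h_x=q_x$. Set
\[
D_N(h)=\sum_{1\le y<z\le N}\frac{(h_z-h_y)^2}{(z-y)^2}.
\]

\begin{lemma}\label{l.dual}
Let $\alpha=2$, and relabel $\Lambda_n$ as $\{1,\dots,N-1\}$, where $N=2n+2$. Then $D_N(h)\le C\beta\ip{q,A^{-1}q}$ for all $q\in\R^{N-1}$.
\end{lemma}

\begin{proof}
Let $d_r(y)=h_{y+r}-h_y$ for $1\le y\le N-r$, and $d_r(y)=0$ otherwise. The function
\[
\psi=\sum_{y<z}\frac{h_z-h_y}{(z-y)^2}\,1_{\{y,\dots,z-1\}}=\sum_{r\ge1}r^{-2}\,d_r*1_{\{0,\dots,r-1\}}
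\]
is supported in $\{1,\dots,N-1\}$ and satisfies $\ip{q,\psi}=D_N(h)$. By Cauchy--Schwarz and \eqref{e.symbol},
\[
|\hat\psi(\theta)|^2\le\sum_{r\ge1}\frac{\sin^2(r\theta/2)}{r^2\sin^2(\theta/2)}\ \sum_{r\ge1}\frac{|\hat d_r(\theta)|^2}{r^2}\le\frac C{|\theta|}\sum_{r\ge1}\frac{|\hat d_r(\theta)|^2}{r^2}.
\]
By \eqref{e.fourier} and Parseval's identity, $\|\psi\|_A^2\le C\beta D_N(h)$. We conclude from $D_N(h)^2=\ip{q,\psi}^2\le\ip{q,A^{-1}q}\,\|\psi\|_A^2$.
\end{proof}

We now fix three absolute constants. Let $\delta=1/600$ and $\eps=\delta/16$, and let $\lambda$ be so large that, with $\gamma=\delta\lambda/8$,
\begin{equation}\label{e.lambda}
\sum_{m\in\Z}m^2e^{-\lambda m^2/2}\le1,\qquad2\sum_{r\ge1}(1+r)^{-\gamma}\le\sqrt\eps .
\end{equation}
Let $\bP_N$ be the integer Gaussian which gives $q\in\Z^{N-1}$ the mass $e^{-\lambda D_N(h)}/Z_N$, with $Z_1=1$, and let $\bE_N$ be its expectation. By Lemma \ref{l.dual}, if $\beta$ is small enough then
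\begin{equation}\label{e.compare}
\ip{q,A^*q}\ge2\lambda D_N(h)\qquad\text{for all }q\in\R^{N-1}.
\end{equation}

We will use Lemma \ref{l.mono} in the following way. Choose disjoint subintervals $I$ of $\{1,\dots,N\}$. Delete from $D_N$ all terms except the nearest-neighbour ones and those internal to a chosen interval. This lowers the quadratic form and keeps it positive definite. Afterwards the increments in the different intervals are independent, with laws $\bP_{|I|}$. We call this \textbf{decoupling}. By Lemma \ref{l.mono}, it increases second moments of linear functions of $q$ and decreases the expectations of their cosines.

\subsection{Walls.}

A \textbf{cut} is an integer $x\in\{1,\dots,N-1\}$. For a cut $x$, set
\[
r_x=\min(x,N-x),\qquad L_x=\sum_{r=1}^{r_x}\frac1r,\qquad Q_x=\sum_{y\le x<z}\frac{(h_z-h_y)^2}{(z-y)^2}.
\]
We call $x$ a \textbf{wall} of $h$ if $q_x\ne0$ and $Q_x\ge\delta L_x$.

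We also view $h$ as a step function on $[0,N]$, equal to $h_y$ on $(y-1,y)$, so that cuts are its possible jump points. For a real interval $U\subset[0,N]$, let $h_U$ be the mean of $h$ over $U$.

\begin{lemma}\label{l.wall}
Let $h$ be integer-valued. Let $U\subset[0,N]$ be a closed interval of positive length which contains $0$ or $N$, or has length at least $N/2$. If $\theta=h_U$ is at distance at least $1/7$ from $\Z$, then $U$ contains a wall $x$ such that $\theta$ lies between $h_x$ and $h_{x+1}$.
\end{lemma}

\begin{proof}
The means over the two halves of $U$ average to $\theta$. By the intermediate value theorem, some closed subinterval of length $|U|/2$ has mean $\theta$. Iterating gives nested intervals $U_j$ of length $2^{-j}|U|$ and mean $\theta$, which shrink to a point $x\in U$. Since $\theta\notin\Z$, the point $x$ is a cut, and $\theta$ lies strictly between $h_x$ and $h_{x+1}$.

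The hypothesis on $U$ ensures that $r_x\le|U|$. So for each integer $1\le r\le r_x$, the interval $I=[x-r,x+r]$ contains some $U_j$ of length at least $r/2$. Expand both sides of the first inequality below in terms of the means and variances of $h$ on the two halves of $I$. This gives
\[
\sum_{x-r<y\le x<z\le x+r}(h_z-h_y)^2\ \ge\ r\int_I(h-h_I)^2\ \ge\ r\int_{U_j}(h-\theta)^2\ \ge\ \frac{r^2}{98}.
\]
The second inequality holds because $\theta$ is the mean over $U_j$, and the third because $|h-\theta|\ge1/7$.

Multiply by $r^{-3}$ and sum over $r\le r_x$. A pair $(y,z)$ occurs only when $r\ge(z-y)/2$, and the sum of $r^{-3}$ over these $r$ is at most $6(z-y)^{-2}$. Hence $6Q_x\ge L_x/98$, and $x$ is a wall.
\end{proof}

\subsection{Localisation of the dual chain.}

\begin{proposition}\label{pr.loc}
For all $N\ge1$, all $y,z\in\{1,\dots,N\}$ and all cuts $x$,
\begin{align}
\bE_N\big[(h_z-h_y)^2\big]&\le\eps,\label{e.loc}\\
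\bE_N\big[q_x^2\,1_{\{x\text{ is a wall}\}}\big]&\le(1+r_x)^{-2\gamma}.\label{e.wall}
\end{align}
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Fix a cut $x$. Then $D_N$ is the sum of the energy of $(h_1,\dots,h_x)$, the energy of $(h_{x+1},\dots,h_N)$, and $Q_x$. Let $\bE'$ be the expectation when the increments of these two pieces are independent with laws $\bP_x$ and $\bP_{N-x}$, and $q_x=0$.

For $y\le x<z$, the difference $h_z-h_y$ is then a sum of two independent centred variables. By the induction hypothesis, $\bE'[(h_z-h_y)^2]\le2\eps$. Also,
\[
\sum_{y\le x<z}\frac1{(z-y)^2}\le\sum_{r=1}^{r_x}\ \sum_{d\ge r}\frac1{d^2}\le2L_x,
\]
so $\bE'[Q_x]\le4\eps L_x=\delta L_x/4$. Keeping only the configurations with $q_x=0$ and using Jensen's inequality, we get
\[
Z_N\ge Z_xZ_{N-x}\,\bE'\big[e^{-\lambda Q_x}\big]\ge Z_xZ_{N-x}\,e^{-\lambda\delta L_x/4}.
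\]
On the other hand, if $x$ is a wall then $Q_x\ge\frac12\delta L_x+\frac12q_x^2$. Summing separately over $q_x$ and over the increments of the two pieces,
\[
Z_N\,\bE_N\big[q_x^2\,1_{\{x\text{ is a wall}\}}\big]\le Z_xZ_{N-x}\,e^{-\lambda\delta L_x/2}\sum_{m\in\Z}m^2e^{-\lambda m^2/2}.
\]
Dividing, and using \eqref{e.lambda} and $L_x\ge\log(1+r_x)$, proves \eqref{e.wall}.

Next, deform $[0,1]$ continuously into $[0,N]$ and then into $[N-1,N]$, through intervals containing $0$ or $N$. The mean of $h$ moves continuously from $h_1$ to $h_N$. By Lemma \ref{l.wall}, each element of $\Z+\frac12$ between $h_1$ and $h_N$ lies between $h_x$ and $h_{x+1}$ for some wall $x$. Counting these elements gives
\[
|h_N-h_1|\le\sum_x|q_x|\,1_{\{x\text{ is a wall}\}} .
\]
By Minkowski's inequality, \eqref{e.wall} and \eqref{e.lambda}, we obtain $\bE_N[(h_N-h_1)^2]\le\eps$. For any other pair $y<z$, decouple the interval $\{y,\dots,z\}$ and apply the induction hypothesis.
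\end{proof}

\subsection{Block averages.}

For $N=2\ell$, write $h_-=h_{[0,\ell]}$ and $h_+=h_{[\ell,2\ell]}$.

\begin{proposition}\label{pr.avg}
As $\ell\to\infty$ along powers of two, $\bE_{2\ell}[(h_+-h_-)^2]\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the two averages are close to one integer.} Let $G$ be the event that $h_-$ and $h_+$ are within $1/6$ of the same integer. We claim that $\bP_{2\ell}[G]\to1$.

Let $k=\lfloor\sqrt\ell\rfloor$. By \eqref{e.wall}, with probability $1-o(1)$ there is no wall in $[k,2\ell-k]$. In that case Lemma \ref{l.wall} shows that the means $h_{[t,t+\ell]}$, $k\le t\le\ell-k$, are all within $1/7$ of an integer. By continuity in $t$, this integer does not depend on $t$. Moreover,
\[
h_{[k,k+\ell]}-h_-=\frac1\ell\sum_{i=1}^k(h_{\ell+i}-h_i)
\]
has $L^2$ norm at most $k/\ell=o(1)$ by \eqref{e.loc}. The same holds for $h_{[\ell-k,2\ell-k]}-h_+$. This proves the claim.

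\emph{Step 2: a contraction.} Let $v_N=\bE_N[\sin^2(\pi h_{[0,N]})]$. Modulo $1$, we have
\[
h_+\pm h_-\equiv(h_+-h_{\ell+1})\pm h_- .
\]
The two terms on the right are linear functions of the increments of the second and of the first half. After decoupling the halves, they are independent and symmetric, and each has the law of $h_{[0,\ell]}$ under $\bP_\ell$. Hence
\[
\bE_{2\ell}\big[\cos(2\pi(h_+\pm h_-))\big]\ge(1-2v_\ell)^2\ge1-4v_\ell,
\]
that is,
\begin{equation}\label{e.sin}
\bE_{2\ell}\big[\sin^2(\pi(h_+\pm h_-))\big]\le2v_\ell .
\end{equation}
Let $\theta=h_{[0,2\ell]}=\frac12(h_++h_-)$. On $G$, this mean is within $1/6$ of an integer, so
\[
\sin^2(2\pi\theta)=4\cos^2(\pi\theta)\sin^2(\pi\theta)\ge3\sin^2(\pi\theta).
\]
The plus sign in \eqref{e.sin} and Step 1 now give
\[
v_{2\ell}\le\tfrac23v_\ell+o(1).
\]
As $0\le v_\ell\le1$, it follows that $v_\ell\to0$ along powers of two.

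\emph{Step 3: conclusion.} Let $Y=h_+-h_-$. On $G$ we have $|Y|\le1/3$, so the minus sign in \eqref{e.sin} shows that $Y\to0$ in probability. For all real heights,
\[
Y^2\le\ell^{-2}\sum_{y\le\ell<z}(h_z-h_y)^2\le4D_{2\ell}(h).
\]
Thus $Y$ has variance at most $2/\lambda$ under the real Gaussian with weight $e^{-\lambda D_{2\ell}}$. The upper bound in \eqref{e.laplace}, applied to $\bP_{2\ell}$, gives $\bE_{2\ell}[e^{\pm Y}]\le e^{1/\lambda}$. So $Y^2$ is uniformly integrable, and $Y\to0$ in $L^2$.
\end{proof}

\subsection{Proof of Proposition \ref{pr.tent} when $\alpha=2$.}

Take $\beta$ small enough for \eqref{e.compare} to hold. In the labelling of Lemma \ref{l.dual}, summation by parts gives
\[
\ip{q,T_{p,\ell}}=\ell\,\big(h_{[p,p+\ell]}-h_{[p-\ell,p]}\big).
\]
Apply Lemma \ref{l.mono} with \eqref{e.compare}, and then decouple the interval $\{p-\ell+1,\dots,p+\ell\}$. We obtain
\[
\df(T_{p,\ell})^2\le4\pi^2\,\bE_N\big[\ip{q,T_{p,\ell}}^2\big]\le4\pi^2\ell^2\,\bE_{2\ell}\big[(h_+-h_-)^2\big].
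\]
The right-hand side does not depend on $n$ or $p$, and it is $o(\ell^2)$ by Proposition \ref{pr.avg}. This proves Proposition \ref{pr.tent} and completes the proof of Theorem \ref{th.main}.\qed

\section{Concluding remarks and open problems}

At $\alpha=2$, the assumption that $\beta$ is small was used twice: in \eqref{e.compare}, and in the lower bound on $\Var[\Psi_n(0)]$. Neither argument is designed to reach the roughening point, and the following prediction of \cite{SH83} is not settled here (see also \cite[Open Problem 4]{Gar23}).

\begin{OP}
For $\alpha=2$, show that Theorem \ref{th.main} holds at all temperatures above the roughening transition.
\end{OP}

\end{document}
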